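\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\up}{up}
\DeclareMathOperator{\low}{low}
\DeclareMathOperator{\End}{End}

\title{Paths of braid moves and idempotents\\ for Soergel bimodules in type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A path in the graph of reduced words for the longest element $w_0\in\Sym_n$ induces a morphism of Bott--Samelson bimodules. Elias proved that following the Manin--Schechtman orientation from source to sink and back gives the idempotent projecting to the Soergel bimodule $B_{w_0}$. He left open whether every orientation consistent with Bott--Samelson bimodules has this property, and we show that it does. We also determine which paths reversing each triple of wires exactly once factor through $B_{w_0}$. Our argument gives a short new proof of Elias's theorem and extends it to all smooth permutations.
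\end{abstract}

\section{Introduction}\label{sec:intro}

Each reduced word $\x$ for a permutation $w\in\Sym_n$ has a Bott--Samelson bimodule $B_\x$, which contains the indecomposable Soergel bimodule $B_w$ as a summand \cite{Soergel}. Commutations and braid moves induce morphisms between these bimodules \cite{EK,EW}, so every path $\gamma$ in the graph of reduced words induces a morphism $f_\gamma$. For two reduced words $\x,\x'$ of the longest element $w_0$, there is also a canonical morphism $P\colon B_\x\to B_{w_0}\to B_{\x'}$. It is natural to ask for paths with $f_\gamma=P$.

Consider an orientation of the braid moves for $w_0$, with commutations allowed in both directions. Following Elias \cite{Elias}, the orientation is \emph{BS-consistent} if any two oriented paths with the same endpoints induce the same morphism. Suppose that it has a unique source and a unique sink up to commutation. It is then \emph{idempotent-magical} if an oriented path from the source to the sink, followed by a reverse-oriented path back, induces the idempotent projecting to $B_{w_0}$.

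The main technical result of \cite{Elias} is that the orientation given by the second higher Bruhat order of Manin and Schechtman \cite{MS} has both properties. The proof is a long diagrammatic computation along particular paths. Elias observed that there are other BS-consistent orientations, two in all for $\Sym_4$ and four for $\Sym_5$ up to reversal. He noted that the second one for $\Sym_4$ is also idempotent-magical, and he left the general case open \cite[Section 1.3]{Elias}.

\begin{problem}[Elias, 2016]\label{prob}
Determine whether every BS-consistent orientation for $w_0\in\Sym_n$ with a unique source and a unique sink is idempotent-magical.
\end{problem}

In this paper, we solve Problem~\ref{prob}. When three wires $i<j<k$ of a wiring diagram cross pairwise, the middle wire $j$ passes either above or below the crossing of the other two, and a braid move changes this for exactly one triple. We call a reduced word \emph{Cambrian} if the side depends only on $j$. We call a path \emph{antipodal} if it changes the side exactly once for every such triple. Our first result determines the antipodal paths that induce $P$.

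\begin{theorem}\label{thm:antipodal}
Let $\gamma$ be an antipodal path starting at a reduced word $\x$ for $w_0\in\Sym_n$. The following hold.
\begin{enumerate}
\item If $\x$ is Cambrian, then $f_\gamma=P$.
\item If $\x$ is not Cambrian, then $f_\gamma\neq P$.
\end{enumerate}
\end{theorem}

We then show that BS-consistency alone forces the source to be Cambrian. This requires no compatibility assumption on the directions of different edges.

\begin{theorem}\label{thm:magical}
For any BS-consistent orientation for $w_0\in\Sym_n$ with a unique source and a unique sink, the following hold.
\begin{enumerate}
\item The source is Cambrian, and it is joined to the sink by an oriented antipodal path.
\item Every oriented path from the source to the sink induces $P$, and the orientation is idempotent-magical.
\end{enumerate}
\end{theorem}

The Manin--Schechtman orientation has a unique source and a unique sink for every permutation, by work of Hothem \cite{Hothem}, Billey, Chau, and Liu \cite{BCL}, and Zhu \cite{Zhu}. Extending the results of \cite{Elias} beyond $w_0$ is the stated motivation of \cite{Zhu}. The magical property fails for some permutations \cite[Section 1.3]{Elias}, but we prove it for all \emph{smooth} permutations, meaning those that avoid $3412$ and $4231$. For these, there is again a canonical morphism $P\colon B_\x\to B_w\to B_{\x'}$.

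\begin{theorem}\label{thm:smooth}
Let $w\in\Sym_n$ be smooth. The following hold.
\begin{enumerate}
\item Every antipodal path starting at a Cambrian reduced word for $w$ induces $P$.
\item The path from the source to the sink of the Manin--Schechtman orientation and back induces an idempotent with image $B_w$.
\end{enumerate}
\end{theorem}

Our results have connections to other work on path morphisms. Libedinsky's forking path conjecture \cite[Question 6.2]{Lib} concerns paths that visit every reduced word. Jim\'enez \cite{Jim} resolved it for $\Sym_4$ and proposed a strengthening for $w_0$ that allows arbitrary paths between the source and the sink. We make no claim about such longer paths.

Our proof of Theorem~\ref{thm:antipodal}(a) does not use the main result of \cite{Elias}. It compares an upper and a lower bound for the degree of a matrix entry in one variable. This strategy is borrowed from the uniqueness proof for stable envelopes \cite{MO}. The upper bound was suggested by the $\mathfrak{sl}_2$-action on the Hecke category found by Elias and Qi \cite{EQ}.

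Section~\ref{sec:prelims} describes path morphisms as matrices. We prove Theorem~\ref{thm:antipodal}(a) in Section~\ref{sec:longest}, and we prove Theorems~\ref{thm:antipodal}(b) and \ref{thm:magical} in Section~\ref{sec:consistent}. We then move to smooth permutations in Section~\ref{sec:smooth}.

\section{Preliminaries}\label{sec:prelims}

In this section, we fix notation for wiring diagrams and recall the localization of Bott--Samelson bimodules. See \cite{EW} for further background.

We draw a reduced word $\x=i_1\cdots i_\ell$ for $w\in\Sym_n$ from left to right, with heights $1,\ldots,n$ numbered upward. Wire $j$ starts at height $j$, and step $t$ exchanges the wires at heights $i_t$ and $i_t+1$. Thus wire $w(h)$ ends at height $h$. We write $ik$ for the crossing of wires $i<k$. At this crossing, $i$ ascends and $k$ descends.

A \emph{$3$-inversion} is a triple $ijk$ of pairwise crossing wires $i<j<k$. Its \emph{sign} $\eps_\x(ijk)$ is $+1$ if its crossings occur in the order $ij,ik,jk$, and $-1$ if they occur in the reverse order. Equivalently, the sign is $+1$ when wire $j$ passes below $ik$. Commutations preserve all signs. A braid move \emph{flips} the sign of one triple $ijk$, and every other wire passes on the same side of its three crossings. For $w=w_0$, a word in which $ijk$ can be flipped therefore satisfies
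\begin{equation}\label{eq:side}
\eps(imk)=\eps(imj)\ \text{ for } i<m<j,\qquad \eps(imk)=\eps(jmk)\ \text{ for } j<m<k.
\end{equation}

We use three classical facts about reduced words for $w_0$ \cite{MS,Ziegler}.
\begin{enumerate}[label=(F\arabic*)]
\item The signs determine the commutation class.
\item For $a<b<c<d$, the sequence $\eps(abc),\eps(abd),\eps(acd),\eps(bcd)$ changes sign at most once.
\item For $\eta=\pm1$, every word is joined to a word with all signs $\eta$ by a path whose flips all produce the sign $\eta$.
\end{enumerate}

\begin{definition}
A reduced word is \emph{Cambrian} if there are $\tau_j\in\{\pm1\}$ such that $\eps(ijk)=\tau_j$ for every $3$-inversion $ijk$. A path is \emph{antipodal} if it flips every $3$-inversion exactly once.
\end{definition}

For $w_0$, the Cambrian words are the Coxeter-sorting words of Reading \cite{Reading} up to commutation. This explains the name, but we will not use it.

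\begin{example}
The word $213213$ is Cambrian with $\tau_2=-1$ and $\tau_3=+1$. Writing $\sim$ for commutations, the path
\[
213213\sim231213\to232123\to323123\sim321323\to321232\to312132
\]
flips $134$, $234$, $123$, and $124$, so it is antipodal. Its last two braid moves go against the Manin--Schechtman orientation.
\end{example}

Let $R=\mathbb{Q}[z_1,\ldots,z_n]$, with fraction field $Q$ and action $v(z_a)=z_{v(a)}$. Suppressing grading shifts, the \emph{Bott--Samelson bimodule} of $\x$ is the ring
\[
B_\x=R\otimes_{R^{s_{i_1}}}R\otimes\cdots\otimes_{R^{s_{i_\ell}}}R .
\]
We number its tensor factors $0,\ldots,\ell$. Let $y_t$ have $z_{i_t}$ in factor $t$ and $1$ elsewhere. The squarefree monomials in $y_1,\ldots,y_\ell$ form a basis of $B_\x$ as a left $R$-module.

A \emph{subexpression} $e\in\{0,1\}^\ell$ keeps the crossings with $e_t=1$ and replaces the others by two touching arcs. The resulting curves are called \emph{pipes}, and pipe $p$ starts at height $p$. Set $v_t=s_{i_1}^{e_1}\cdots s_{i_t}^{e_t}$ and $v(e)=v_\ell$, so pipe $v_t(h)$ is at height $h$ after step $t$. Define
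\[
\beta_t(e)=z_{v_t(i_t)}-z_{v_t(i_t+1)},\qquad \Eu(e)=\prod_{t=1}^{\ell}\beta_t(e).
\]
The value of $\phi=g_0\otimes\cdots\otimes g_\ell$ at $e$ is $\phi(e)=\prod_t v_t(g_t)$. These values identify $Q\otimes_RB_\x$ with the space of $Q$-valued functions on subexpressions. A bimodule map $f\colon B_\x\to B_{\x'}$ thus has a matrix, defined by $(f\phi)(e')=\sum_e f(e',e)\phi(e)$, and $f(e',e)=0$ unless $v(e)=v(e')$. The entries with $v(e)=v(e')=v$ form the \emph{block at $v$}.

Now suppose that $w=w_0$, so $B_{w_0}=R\otimes_{R^{\Sym_n}}R$. Let $\partial_i=(1+s_i)(z_i-z_{i+1})^{-1}$ be the divided difference operator, and let $\Delta(v)=\prod_{a<b}(z_{v(a)}-z_{v(b)})$. The map $g\otimes g'\mapsto g\,\partial_{w_0}\,g'$ identifies $B_{w_0}$ with $\End_{R^{\Sym_n}}(R)$, where $\partial_{w_0}=\sum_v\Delta(v)^{-1}v$ \cite{Demazure}. Using this identification, define $\pi_\x\colon B_\x\to B_{w_0}$ by
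\[
\pi_\x(\phi)=g_0\,\partial_{i_1}\,g_1\cdots\partial_{i_\ell}\,g_\ell=\sum_e\frac{\phi(e)}{\Eu(e)}\,v(e),
\]
and define $\iota_\x(g\otimes g')=g\otimes1\otimes\cdots\otimes1\otimes g'$. Then $\pi_\x\iota_\x=\mathrm{id}$, so $\iota_\x\pi_\x$ is the idempotent projecting to $B_{w_0}$. The map $P=\iota_{\x'}\pi_\x$ has entries
\begin{equation}\label{eq:P}
P(e',e)=\Delta(v)/\Eu(e)\qquad\text{for } v(e)=v(e')=v.
\end{equation}

The morphism of a commutation exchanges the corresponding two entries of a subexpression. The morphism of a braid move comes from the unique degree zero map $B_{sts}\to B_{tst}$ that fixes $1$, which is the map $P$ for the subgroup $\langle s,t\rangle$. Suppose that the move involves steps $t+1,t+2,t+3$. Its matrix entry is zero unless $v(e)=v(e')$ and the two subexpressions agree at all other steps. In that case, the entry is
\begin{equation}\label{eq:local}
\frac{(z_p-z_q)(z_p-z_r)(z_q-z_r)}{\beta_{t+1}(e)\,\beta_{t+2}(e)\,\beta_{t+3}(e)},
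\end{equation}
where $p,q,r$ are the pipes at the three heights involved after step $t+3$, from bottom to top.

Let $\gamma$ be a path for any permutation, and let $\bar\gamma$ be the same path traversed backward. Checking one move at a time gives
\begin{equation}\label{eq:adjoint}
\sum_e f_\gamma(e',e)=1,\qquad f_{\bar\gamma}(e,e')=f_\gamma(e',e)\,\frac{\Eu(e)}{\Eu(e')}.
\end{equation}
In particular, $f_\gamma$ determines $f_{\bar\gamma}$, and $f_\gamma=P$ if and only if $f_{\bar\gamma}=P$.

\begin{lemma}\label{lem:flat}
If all rows of the block of $f_\gamma$ at $v$ are equal, then this block equals the block of $P$ at $v$.
\end{lemma}

\begin{proof}
Applying \eqref{eq:adjoint} to $\bar\gamma$ gives $\sum_{e'}f_\gamma(e',e)/\Eu(e')=1/\Eu(e)$. Since $P(1)=1$, we also have $\sum_{v(e')=v}1/\Eu(e')=1/\Delta(v)$. If $f_\gamma(e',e)$ is independent of $e'$ in the block, it therefore equals $\Delta(v)/\Eu(e)$.
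\end{proof}

\section{Antipodal paths for the longest element}\label{sec:longest}

In this section, we prove Theorem~\ref{thm:antipodal}(a). Throughout, $\gamma$ is an antipodal path from a Cambrian word $\x$ for $w_0$ to a word $\x'$. Thus $\eps_\x(ijk)=\tau_j$ and $\eps_{\x'}(ijk)=-\tau_j$. We write $\deg$ for the degree of a rational function in the variable $z_n$.

A pipe \emph{visits} a crossing if it is at one of the two heights of that crossing. If the crossing is omitted, the pipe changes wires there. For a given pipe, set $\delta(ik)=1$ if it changes from wire $i$ to wire $k$ at the crossing $ik$, set $\delta(ik)=-1$ if it changes from $k$ to $i$, and set $\delta(ik)=0$ otherwise.

\begin{lemma}\label{lem:visits}
In a subexpression of any reduced word for $w_0\in\Sym_n$, the number of crossings visited by a pipe is
\[
n-1+\sum_{i<j<k}\delta(ik)\,\eps(ijk).
\]
\end{lemma}

\begin{proof}
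Add the number of visits made so far to the number of crossings remaining on the wire that carries the pipe. This quantity starts at $n-1$ and ends at the total number of visits. It changes only when the pipe changes wires at some $ik$. It then changes by $\delta(ik)(r_k-r_i)$, where $r_i$ and $r_k$ count the later crossings on wires $i$ and $k$. A third wire $j$ outside the interval $[i,k]$ crosses both $i$ and $k$ on the same side of $ik$, so it contributes nothing to $r_k-r_i$. A wire $j$ with $i<j<k$ contributes $\eps(ijk)$.
\end{proof}

Let $\up(e)$ and $\low(e)$ count the visits that pipe $n$ leaves at the upper and at the lower height, respectively. Then $\deg\Eu(e)=\up(e)+\low(e)$. By \eqref{eq:P}, the nonzero entries of $P$ have degree $n-1-\up(e)-\low(e)$. We show that $f_\gamma$ obeys the same bound.

\begin{lemma}\label{lem:upper}
For all $e$ and $e'$, we have $\deg f_\gamma(e',e)\leq n-1-\up(e)-\low(e)$.
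\end{lemma}

\begin{proof}
The entry is a sum over sequences of subexpressions, one for each word on $\gamma$, of products of factors \eqref{eq:local}. Fix a sequence with nonzero product. At each word on $\gamma$, define
\[
\theta(ik)=\sum_{j:\ ijk\text{ not yet flipped}}\tau_j,\qquad \Phi=\sum_{i<k}\delta(ik)\,\theta(ik),
\]
where $\delta$ refers to pipe $n$. At the end of $\gamma$ we have $\Phi=0$. At the start, $\Phi=\up(e)+\low(e)-(n-1)$ by Lemma~\ref{lem:visits}. Commutations do not change $\Phi$. It thus suffices to show that the degree of each factor \eqref{eq:local} equals the change in $\Phi$ at that move.

Consider the flip of $ijk$. A triple with middle wire $m$ is not yet flipped exactly when its sign is $\tau_m$. By \eqref{eq:side}, we have $\theta(ik)=\theta(ij)+\theta(jk)+\tau_j$ before the move and $\theta(ik)=\theta(ij)+\theta(jk)$ after it. No other value of $\theta$ changes. If pipe $n$ visits none of the three crossings, then $\Phi$ is unchanged and the factor has degree $0$.

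Otherwise, the pipe enters the three crossings on some wire $a$ and leaves on some wire $b$, and these wires are the same before and after the move. Put $\kappa(i)=0$, $\kappa(j)=\theta(ij)$, and $\kappa(k)=\theta(ij)+\theta(jk)$. After the move, the three crossings contribute $\kappa(b)-\kappa(a)$ to $\Phi$. Before the move, they contribute $\kappa(b)-\kappa(a)+\delta(ik)\tau_j$, where $\delta(ik)$ is taken before the move. So $\Phi$ changes by $-\delta(ik)\tau_j$.

On the other hand, Lemma~\ref{lem:visits} for three wires shows that the pipe visits $2+\delta(ik)\tau_j$ of the three crossings before the move. This is the degree of the denominator of \eqref{eq:local}, and the numerator has degree $2$. The factor therefore has degree $-\delta(ik)\tau_j$.
\end{proof}

We next give a lower bound that applies to every bimodule map. It uses the standard triangular bases of Bott--Samelson bimodules.

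\begin{lemma}\label{lem:lower}
Let $E\colon B_\y\to B_{\y'}$ be a nonzero bimodule map, where $\y$ and $\y'$ are any reduced words. There is a nonzero entry $E(e',e)$ such that
\[
\deg E(e',e)\geq \up(e')+(n-h)-\low(e),
\]
where $h$ is the height at which pipe $n$ ends in $e$ and $e'$.
\end{lemma}

\begin{proof}
Fix a word and a pipe $p$. Given the choices before step $t$, rank the two choices at step $t$ as follows. If $p$ visits the crossing, the smaller choice is the one in which it leaves at the lower height. Otherwise, the smaller choice is to omit the crossing. Order the subexpressions lexicographically, and let $L(e)$ be the set of steps where $e$ makes the larger choice. Then $L$ is a bijection onto the subsets of $\{1,\ldots,\ell\}$. With $v_t$ computed from $e$, define
\[
\xi_e=\prod_{t\notin L(e)}\bigl(y_t-z_{v_t(i_t+1)}\bigr),\qquad
\zeta_e=\prod_{t\in L(e)}\bigl(y_t-z_{v_t(i_t+1)}\bigr).
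\]
The factor indexed by $t$ has value $\beta_t(e)$ at $e$, and it vanishes at every subexpression that first differs from $e$ at step $t$. Hence $\xi_e$ vanishes at all larger subexpressions, and $\zeta_e$ vanishes at all smaller ones.

The $\zeta_e$ are unitriangular with respect to the squarefree monomials, so they form a left $R$-basis. Consequently, if $e$ is the smallest subexpression at which an element $\psi$ is nonzero, then $\psi(e)$ is a polynomial multiple of $\zeta_e(e)$. This proves the following statement.
\begin{itemize}
\item[$(*)$] Every nonzero $\psi$ has a nonzero value whose degree in $z_p$ is at least the number of visits that pipe $p$ leaves at the upper height.
\end{itemize}

Now take $p=n$ in the word $\y$, and let $e$ index the smallest nonzero column of $E$. Put $v=v(e)$ and $\psi=E(\xi_e)$. Then $\psi(e')=E(e',e)\,\xi_e(e)$ and $\deg\xi_e(e)=\low(e)$. In particular, $\psi$ is nonzero and is supported where $v(e')=v$.

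Reversing the tensor factors of $\psi$ gives an element for the reversal of the word $\y'$, whose value at the reversal of $e'$ is $v^{-1}(\psi(e'))$. Apply $(*)$ to this element and to pipe $h=v^{-1}(n)$, which is pipe $n$ read backward. We obtain $e'$ such that $\psi(e')\neq0$ and $\deg\psi(e')$ is at least the number of visits that pipe $n$ \emph{enters} at the upper height in $e'$. The net descent of the pipe is $n-h$, so this number is $\up(e')+(n-h)$.
\end{proof}

The final ingredient uses the fact that each wire passes above the relevant crossings in one of the two words.

\begin{lemma}\label{lem:count}
Let $e$ and $e'$ be subexpressions of $\x$ and $\x'$ in which pipe $n$ ends at the same height $h\geq2$. Then $\up(e)+\up(e')\geq h$.
\end{lemma}

\begin{proof}
The pipe ends on wire $n+1-h$, strictly above each wire $m$ with $n+2-h\leq m\leq n$. Suppose that such a wire $m$ is weakly above the pipe at some time, and take the last such time. At the next step, the pipe and wire $m$ are at the same crossing, and the pipe leaves at the upper height while $m$ descends. This is a visit counted by $\up$, at a crossing whose larger wire is $m$. Different values of $m$ give different visits.

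Wire $n$ carries the pipe at the start, so $m=n$ gives a visit in each of $e$ and $e'$. For $n+2-h\leq m<n$, use whichever of $\x$ and $\x'$ gives the sign $-1$ to the triples with middle wire $m$. The pipe passes from a wire larger than $m$ to a wire smaller than $m$. So either it lies on wire $m$ at some time, or it changes wires at a crossing $ik$ with $i<m<k$. In the second case, wire $m$ passes above that crossing. In both cases we obtain a visit, for a total of at least $2+(h-2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:antipodal}(a)]
We use induction on $n$, the case $n\leq2$ being trivial. Let $E=f_\gamma-P$.

We first show that the block of $E$ at $v$ vanishes when $v(1)=n$. Wire $n$ only descends, so pipe $n$ stays strictly above wire $n$ once it leaves it. Thus, in every word on $\gamma$, pipe $n$ ends at height $1$ exactly when all crossings on wire $n$ are kept. Deleting wire $n$ identifies these subexpressions with the subexpressions of a reduced word for the longest element of $\Sym_{n-1}$. It turns $\gamma$ into an antipodal path $\gamma^-$ starting at a Cambrian word.

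A move not involving wire $n$ has the same matrix entries before and after the deletion. Consider a flip of $ijn$. When $in$ and $jn$ are kept, the product of the three steps determines whether $ij$ is kept. So this choice is preserved, with matrix entry $1$ by \eqref{eq:adjoint}. It follows that the block of $f_\gamma$ at $v$ is a block of $f_{\gamma^-}$. Its rows are equal by induction, so the block of $E$ vanishes by Lemma~\ref{lem:flat}.

Suppose that $E\neq0$, and choose $e$ and $e'$ as in Lemma~\ref{lem:lower}. We have just shown that $h\geq2$. By Lemma~\ref{lem:upper} and \eqref{eq:P},
\[
\up(e')+(n-h)-\low(e)\leq\deg E(e',e)\leq n-1-\up(e)-\low(e).
\]
Hence $\up(e)+\up(e')\leq h-1$, which contradicts Lemma~\ref{lem:count}.
\end{proof}

\section{Consistent orientations for the longest element}\label{sec:consistent}

In this section, we prove Theorems~\ref{thm:antipodal}(b) and \ref{thm:magical}. All words are reduced words for $w_0$, and we only need the action of path morphisms on linear elements.

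If the crossing $ik$ occurs at step $t$, let $D_{ik}\in B_\x$ be $z_{i_t}$ in factor $t-1$ minus $z_{i_t+1}$ in factor $t$. Its value at $e$ is $\beta_t(e)$ if the crossing is omitted and $0$ otherwise. Hence the $D_{ik}$ are linearly independent, and commutations preserve them.

\begin{lemma}\label{lem:linear}
The flip of $ijk$ acts on $\sum c_{ab}D_{ab}$ by replacing $c_{ik}$ with $c_{ij}+c_{jk}$ and leaving all other coefficients unchanged. Furthermore, $P(D_{ik})=0$ whenever $k-i\geq2$.
\end{lemma}

\begin{proof}
Since $z_a\partial_a-\partial_az_{a+1}=1$, the element $\pi_\x(D_{ik})$ is the product of the divided differences along $\x$ with the crossing $ik$ deleted. If $i<j<k$, then wire $j$ crosses the same strand twice after this deletion, so the product is zero. This proves the second claim. Applied to three wires, it also shows that the flip of $ijk$ kills $D_{ik}$.

Each $D_{ab}$ is the difference of the variables on wire $a$ before and after the crossing. It is also the negative of the corresponding difference on wire $b$. So $D_{ij}+D_{ik}$ and $D_{jk}+D_{ik}$ telescope to elements of the two tensor factors bordering the move. The flip preserves these two elements and all the other $D_{ab}$, which proves the first claim.
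\end{proof}

Fix a wire $m$ with $1<m<n$, and apply a path morphism to $\sum_{i<m<k}D_{ik}$. By Lemma~\ref{lem:linear}, the result is the sum of $D_{ik}$ over some set of pairs $i<m<k$.

\begin{definition}
The pairs in this set are \emph{marked} by the path, with respect to $m$.
\end{definition}

The marked pairs depend only on the morphism, and a path inducing $P$ marks none. They can be computed one move at a time. At the start, all pairs $i<m<k$ are marked. A flip of $ijk$ can only affect the pair $ik$. If $j=m$, this pair becomes unmarked. If $j\neq m$, it takes the status of whichever of $ij$ and $jk$ surrounds $m$.

\begin{lemma}\label{lem:marks}
For any path, the following hold.
\begin{enumerate}
\item Suppose that every flip with middle wire $m$ produces the sign $\eta$. Then $ik$ is marked whenever $imk$ has sign $-\eta$ at the end of the path.
\item Suppose that the triples $imk$ contained in some interval all start with the same sign, and that each is flipped at most once. For these triples, $ik$ is marked if and only if $imk$ is not flipped.
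\end{enumerate}
\end{lemma}

\begin{proof}
Both statements hold for the empty path, and both are preserved by a flip of $imk$. At a flip of $ijk$ with $j\neq m$, the pair $ik$ takes the status of a smaller pair. By \eqref{eq:side}, the two corresponding triples with middle wire $m$ have the same sign, so both statements are again preserved.
\end{proof}

For any word, set $\tau_j=\eps(j-1,j,j+1)$. We say the word is \emph{Cambrian on} an interval if $\eps(ijk)=\tau_j$ for all triples in that interval.

\begin{lemma}\label{lem:minimal}
Suppose that a word is Cambrian on every proper subinterval of $[a,b]$ and that $\eps(amb)=-\tau_m$. Then $b-a\geq3$, and $\eps(ajb)=-\tau_m$ for all $a<j<b$.
\end{lemma}

\begin{proof}
The first claim follows from the definition of $\tau_m$. If $m<j$, the sequence in (F2) for $\{a,m,j,b\}$ begins $\tau_m,-\tau_m,\eps(ajb)$. If $j<m$, the sequence for $\{a,j,m,b\}$ ends $\eps(ajb),-\tau_m,\tau_m$. In both cases, (F2) gives the second claim.
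\end{proof}

Given $a<m<b$, we call a pair $ik\neq ab$ with $a\leq i<m<k\leq b$ an \emph{inner pair}.

\begin{proof}[Proof of Theorem~\ref{thm:antipodal}(b)]
Let $[a,b]$ be a shortest interval on which $\x$ is not Cambrian, and choose $m$ with $\eps_\x(amb)=-\tau_m$. The last word of $\gamma$ has all signs negated, so it satisfies the same conditions. Since $b-a\geq3$, the path flips at least two triples $ajb$. By \eqref{eq:adjoint} we may replace $\gamma$ with $\bar\gamma$, so we can assume that the last of these has $j\neq m$.

At that flip, $amb$ has already been flipped and has sign $\tau_m$. The pair $ab$ takes the status of an inner pair $ik$, and $\eps(imk)=\tau_m$ by \eqref{eq:side}. Thus $imk$ has not yet been flipped, and $ik$ is marked by Lemma~\ref{lem:marks}(b). Hence $\gamma$ marks $ab$, so $f_\gamma\neq P$.
\end{proof}

We now fix a BS-consistent orientation with a unique source and a unique sink, represented by words $\x$ and $\x'$. No oriented cycle contains a braid move, since such a cycle would kill some $D_{ik}$ and yet induce the same morphism as the empty path. So every word is reached from $\x$ by an oriented path. By \eqref{eq:adjoint}, the reverse orientation is also BS-consistent. Call a path \emph{one-way} if all its flips produce the same sign.

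\begin{lemma}\label{lem:oneway}
Every one-way path that starts at $\x$ or ends at $\x'$ is oriented.
\end{lemma}

\begin{proof}
By reversing the orientation, it suffices to treat paths that start at $\x$. Suppose that such a path is oriented as far as a word $\y$, and that its next move flips $imk$ against the orientation and leads to $\y^+$. By Lemma~\ref{lem:marks}(a), the part from $\x$ to $\y$ marks $ik$ with respect to $m$. Now take an oriented path from $\x$ to $\y^+$, and follow it by the move from $\y^+$ to $\y$. This oriented path ends with a flip of $imk$, so it does not mark $ik$. This contradicts BS-consistency.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:magical}]
For $\eta=\pm1$, facts (F1) and (F3) give a path $\gamma_\eta$ from $\x$ to $\x'$ consisting of two one-way parts. The first part ends at a word with all signs $\eta$, and its flips produce $\eta$. The flips of the second part produce $-\eta$. By Lemma~\ref{lem:oneway}, both $\gamma_{+1}$ and $\gamma_{-1}$ are oriented, so they mark the same pairs.

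First, $\tau_m(\x')=-\tau_m(\x)$ for every $m$. Indeed, if both were equal to $\eta$, then $\gamma_\eta$ would never flip $(m-1,m,m+1)$, while $\gamma_{-\eta}$ would. Only the former path would mark the pair $(m-1,m+1)$.

Next, suppose that $\x$ or $\x'$ is not Cambrian, and let $[a,b]$ be a shortest interval on which one of them fails to be Cambrian. After reversing the orientation if necessary, assume that $\x'$ fails. Choose $m$ with $\eps_{\x'}(amb)=-\tau_m(\x')$, and put $\eta=\tau_m(\x)=-\tau_m(\x')$. By Lemma~\ref{lem:minimal}, we have $\eps_{\x'}(ajb)=\eta$ for all $a<j<b$. By minimality, $\eps_\x(imk)=\eta$ for every inner pair $ik$.

The first part of $\gamma_{-\eta}$ flips $imk$ for every inner pair $ik$. By Lemma~\ref{lem:marks}(b), it leaves all inner pairs unmarked, and they remain unmarked from then on. The second part flips every triple $ajb$. So $\gamma_{-\eta}$ does not mark $ab$.

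The second part of $\gamma_\eta$ flips no triple $ajb$. During its first part, the triples $imk$ of inner pairs keep the sign $\eta$, and these pairs stay marked by Lemma~\ref{lem:marks}(b). So $\gamma_\eta$ marks $ab$ unless $amb$ is the last triple of the form $ajb$ flipped in the first part. Suppose that it is. Then $\eps_\x(amb)=-\eta$, and Lemma~\ref{lem:minimal} gives $\eps_\x(ajb)=-\eta$ for all $a<j<b$. Hence some $ajb$ with $j\neq m$ is flipped while $amb$ still has sign $-\eta$. This contradicts \eqref{eq:side}, because $amj$ or $jmb$ has sign $\eta$. Thus $\gamma_\eta$ marks $ab$, and the two paths mark different pairs, which is a contradiction.

So $\x$ and $\x'$ are Cambrian with opposite signs. The oriented path $\gamma_{+1}$ is then antipodal, which proves (a). It induces $P$ by Theorem~\ref{thm:antipodal}(a). By BS-consistency, so does every oriented path from $\x$ to $\x'$, and by \eqref{eq:adjoint}, so does every reverse-oriented path from $\x'$ to $\x$. The round trip induces $\iota_\x\pi_{\x'}\iota_{\x'}\pi_\x=\iota_\x\pi_\x$, which proves (b).
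\end{proof}

\section{Antipodal paths for smooth permutations}\label{sec:smooth}

In this section, we extend the argument of Section~\ref{sec:longest} to a smooth permutation $w\in\Sym_n$. The Schubert variety $X_w$ is then smooth \cite{LSa}, so $B_w$ is its torus-equivariant cohomology. Likewise, $B_\x$ is the equivariant cohomology of the Bott--Samelson resolution of $X_w$. Let $\pi_\x$ and $\iota_\x$ be the pushforward and pullback along this resolution. They are bimodule maps, and $\pi_\x\iota_\x=\mathrm{id}$ because the resolution is birational. As before, set $P=\iota_{\x'}\pi_\x$.

The tangent weights of $X_w$ at $v$ correspond to the transpositions $(a\,b)$ with $v\cdot(a\,b)\leq w$ in Bruhat order \cite{LSe}. The localization formula therefore shows that \eqref{eq:P} holds with $\Delta(v)$ replaced by
\[
\Delta_w(v)=\prod_{a<b,\ v\cdot(a\,b)\leq w}(z_{v(a)}-z_{v(b)}).
\]
Lemma~\ref{lem:flat} holds with the same proof. We also use the following fact due to Gasharov \cite{Gasharov}: for at least one of $w$ and $w^{-1}$, the entries following $n$ in one-line notation are decreasing.

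\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
We prove (a) by induction on $n$. Let $\gamma$ be an antipodal path starting at a Cambrian word. By Lemma~\ref{lem:flat}, the equality $f_\gamma=P$ holds if and only if every element of the image of $f_\gamma$ has values depending only on $v(e')$. This condition is preserved by reversing all words and all tensor factors. The reversal replaces $w$ with $w^{-1}$ and also preserves the hypotheses on $\gamma$. So we may assume that the entries following $n$ in $w$ are decreasing.

Let $K$ consist of wire $n$ and the wires that cross it, and put $d=|K|$. The wires in $K$ cross pairwise and end at the top $d$ heights. Pipe $n$ always lies weakly above wire $n$, and every wire weakly above wire $n$ belongs to $K$. Hence every crossing visited by pipe $n$ has both of its wires in $K$. Similarly, if the pipe visits one of the crossings in a braid move, then all three wires of that move are in $K$.

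Deleting the wires outside $K$ therefore preserves the visits of pipe $n$. It turns $\gamma$ into an antipodal path for the longest element of $\Sym_d$ that starts at a Cambrian word. The proof of Lemma~\ref{lem:upper} only uses the route of pipe $n$, so it gives
\[
\deg f_\gamma(e',e)\leq d-1-\up(e)-\low(e).
\]
Every permutation below $w$ in Bruhat order has the entry $n$ in one of its last $d$ positions. Thus $\deg\Delta_w(v)\leq d-1$, and $P$ obeys the same bound.

Suppose that $E=f_\gamma-P$ is nonzero. Choose $e$ and $e'$ by Lemma~\ref{lem:lower}, and write the final height of pipe $n$ as $n-d+h$, where $1\leq h\leq d$. The two degree bounds give $\up(e)+\up(e')\leq h-1$. Lemma~\ref{lem:count}, applied to the wires in $K$, forces $h=1$. So $E$ has a nonzero block in which pipe $n$ follows wire $n$ throughout.

As in the proof of Theorem~\ref{thm:antipodal}(a), this block of $f_\gamma$ is a block of $f_{\gamma^-}$, where $\gamma^-$ is obtained by deleting wire $n$. The path $\gamma^-$ is antipodal and starts at a Cambrian word for a smooth permutation in $\Sym_{n-1}$. By induction, the rows of the block are equal. Lemma~\ref{lem:flat} then shows that the block of $E$ vanishes, which is a contradiction. This proves (a).

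The Manin--Schechtman orientation directs each flip from sign $+1$ to sign $-1$. By \cite[Theorem 1.3]{BCL}, it has a unique source, in which all signs are $+1$, and a unique sink, in which all signs are $-1$. Both are Cambrian, and every oriented path between them is antipodal. Applying (a) in both directions shows that the round trip induces $\iota_\x\pi_\x$, which proves (b).
\end{proof}

\end{document}
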